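\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\omax}{\otimes_{\mathrm{max}}}
\newcommand{\omin}{\otimes_{\mathrm{min}}}

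\begin{document}

\title{A Gelfand--Naimark theorem over the $p$-adic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the enveloping $p$-adic operator algebra of an involutive $\Zp$-algebra is the $p$-adic completion of its torsionfree quotient for all countably generated algebras, all commutative Noetherian algebras, and all commutative algebras for which this quotient is reduced mod $p$. No representation has to be given in advance. We also obtain a Gelfand--Naimark theorem: a separable Banach $*$-algebra over $\Zp$ is a $p$-adic operator algebra if and only if its involution is isometric and its norm takes values in $|\Zp|$. We then show that the countability assumptions are sharp. The $p$-adic Calkin algebra has no nonzero representation, and there are counterexamples of density $\aleph_1$, even with a multiplicative norm. Finally, we prove that $p$-adic operator algebras can be recognised from their subalgebras of some bounded size if and only if there is an $\omega_1$-strongly compact cardinal.
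\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Clau{\ss}nitzer and Thom \cite{CT} proposed the self-dual group $\Qp(X)$ as a $p$-adic substitute for Hilbert space. Building on this, Buss, Garcia and Mukherjee \cite{BGM1} call a Banach $*$-algebra over $\Zp$ a \emph{$p$-adic operator algebra} if it embeds isometrically into $\BB_{\leq1}(\Qp(X))$ for some set $X$. They attach to every $*$-algebra $A$ over $\Zp$ an enveloping $p$-adic operator algebra $A^u$, and use it to construct colimits, maximal tensor products and crossed products. Both notions are defined through representations, so their usefulness depends on how many representations there are. This is the subject of the present article. Two questions motivate it.

\subsection*{Computing enveloping algebras}
By \cite[Theorem 1.2 and Proposition 6.9]{BGM1}, $A^u$ is the $p$-adic completion of $A$ provided that $A$ comes with a representation inducing its $p$-adic norm. The comparison of tensor products in \cite[Theorem 1.3]{BGM1} rests on the same hypothesis, and the representation has to be found anew in each example. Representations kill torsion, so the best possible statement would be that $A^u$ is always the $p$-adic completion of the torsionfree quotient $A_\tf$.

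\subsection*{Abstract and concrete operator algebras}
A $p$-adic operator algebra has an isometric involution, and its norm takes values in $|\Zp|=\{0\}\cup\{p^{-n}:n\in\N\}$. One would like these two conditions to be sufficient. The closest result we know is the GNS theorem of \cite[Section 4]{BGM2}. It represents Banach $*$-algebras on \emph{quasi-Hilbert spaces}, whose bilinear form need not be the standard one. It produces $p$-adic operator algebras for special classes, such as residually finite-rank algebras and affinoid algebras with the spectral norm.

\medskip

We answer both questions. The first result removes the representation from the hypotheses of \cite[Theorem 1.2]{BGM1} (see Section~\ref{sec:envelope}):

\begin{theorem}\label{thm:envelope}
Let $A$ be a $*$-algebra over $\Zp$ that satisfies one of the following conditions:
\begin{enumerate}
\item $A/pA$ is countable, as is the case if $A$ is countably generated;
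\item $A$ is a separable Banach algebra whose norm is bounded by $1$;
\item $A$ is a commutative Noetherian ring;
\item $A$ is commutative and $A_\tf/pA_\tf$ is reduced.
\end{enumerate}
Then $A^u$ is canonically and isometrically $*$-isomorphic to $\widehat{A_\tf}$ with the $p$-adic norm.
\end{theorem}

There is no restriction on cardinality in (3) and (4). The same methods give an abstract characterisation (see \ref{thm:separable} and \ref{cor:commutative}):

\begin{theorem}\label{thm:GN}
Let $A$ be a Banach $*$-algebra over $\Zp$ that is either separable, or commutative with $\|a^2\|=\|a\|^2$ for all $a$. Then $A$ is a $p$-adic operator algebra if and only if its involution is isometric and $\|A\|\subseteq|\Zp|$. In the separable case it can then be represented on $\Qp(\N)$.
\end{theorem}

For tensor products we obtain the following (see Section~\ref{sec:tensor}):

\begin{theorem}\label{thm:tensor}
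Let $A$ and $B$ be nonzero $p$-adic operator algebras. Then $A\omin B\cong A\otimes_\pi B$ isometrically, for every choice of isometric representations. If $A$ and $B$ are separable, then $A\omax B\cong A^u\otimes_\pi B^u$, and the map $A\omax B\to A\omin B$ is isometric if and only if both $A$ and $B$ carry the $p$-adic norm.
\end{theorem}

Without any hypothesis, both questions have a negative answer, and they fail at the first uncountable cardinal (see Section~\ref{sec:counter}):

\begin{theorem}\label{thm:counter}
There are torsionfree, $p$-adically complete $*$-algebras that are not $p$-adic operator algebras for their $p$-adic norm. Examples are:
\begin{enumerate}
\item the Calkin algebra $\QQ=\BB_{\leq1}(\Qp(\N))/\KK_{\leq1}(\Qp(\N))$, for which $\QQ^u=0$;
\item a commutative algebra of density $\aleph_1$ with the trivial involution;
\item a unital algebra $A$ of density $\aleph_1$ with a multiplicative norm and $A^u=0$.
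\end{enumerate}
\end{theorem}

By (1), and in contrast to $C^*$-algebras, a torsionfree quotient of a $p$-adic operator algebra need not be one. By (3), imposing the $C^*$-identity does not rescue Theorem~\ref{thm:GN}. One may still hope that some further axiom does. We do not give an intrinsic description of all nonseparable $p$-adic operator algebras. Instead, our last result shows that a description by conditions on boundedly many elements at a time requires a large cardinal (see Section~\ref{sec:local}):

\begin{theorem}\label{thm:local}
For a regular uncountable cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item a Banach $*$-algebra over $\Zp$ is a $p$-adic operator algebra as soon as all its closed $*$-subalgebras generated by fewer than $\kappa$ elements are;
\item $\kappa$ is $\omega_1$-strongly compact.
\end{enumerate}
\end{theorem}

Several of our tools have ancestors over fields. The separable case uses a $p$-adic form of Mackey's theorem on dual bases \cite{Mackey}. Its model is the embedding of countable-dimensional algebras into row- and column-finite matrices by Goodearl, Menal and Moncasi \cite{GMM}; see also Nielsen \cite{Nielsen}. The counting argument behind Theorem~\ref{thm:counter} is of a kind familiar for bilinear forms of uncountable dimension \cite{Gross}. Theorem~\ref{thm:local} and the use of reduced products in its proof are modelled on results of Dugas and Eda--Abe about homomorphisms from abelian groups to $\mathbb Z$; see \cite{EA,BM}.

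\section{Preliminaries on $p$-adic modules and operators}

In this section, we fix notation and show that involutions play no role in the existence of representations. The prime $p$ is arbitrary, and $p=2$ is allowed. Countable sets may be finite. Algebras and homomorphisms need not be unital. As in \cite{BGM1}, the norm of a Banach $\Zp$-algebra is complete, ultrametric and submultiplicative, and satisfies $\|\lambda a\|=|\lambda|\|a\|$.

\begin{definition}
A \emph{Cohen ring} is a complete discrete valuation ring $C$ of characteristic zero with maximal ideal $pC$. The \emph{$p$-adic seminorm} of a $C$-module $M$ is $\|x\|_p=\inf\{p^{-n}:x\in p^nM\}$. We call $M$ \emph{adic} if it is torsionfree and $p$-adically complete, and \emph{of countable type} if $M/pM$ has countable dimension over $C/pC$. A subgroup $N\subseteq M$ is \emph{saturated} if $N\cap pM=pN$.
\end{definition}

We use the following standard facts freely. The completion $\widehat M$ of a torsionfree module is adic, and $\widehat M/p^n\widehat M=M/p^nM$. If $M$ is adic and $(v_i)_{i\in I}$ lifts a basis of $M/pM$, then $(\lambda_i)\mapsto\sum\lambda_iv_i$ is an isometric isomorphism $c_0(I,C)\to M$. We then call $(v_i)$ a \emph{basis} of $M$. The closure of a saturated subgroup $N$ of an adic module is saturated and adic over $\Zp$, with reduction $N/pN$. The quotient of an adic module by a closed saturated submodule is adic. Additive maps are contractive for the $p$-adic seminorms, and are therefore $\Zp$-linear if the target is adic.

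Let $\BB(X,C)$ be the algebra of $X\times X$ matrices over $C$ each of whose rows and columns tends to zero. It is adic, and its $p$-adic norm is the largest absolute value of an entry. By \cite[Section 4.1]{BGM1},
\[
\BB(X):=\BB(X,\Zp)=\BB_{\leq1}(\Qp(X)),
\]
with the transpose as involution. Block diagonal matrices embed $\prod_i\BB(X_i)$ isometrically into $\BB(\bigsqcup_iX_i)$. The enveloping algebra $A^u$ is the Hausdorff completion of $A$ for the seminorm $\|a\|_u=\sup_\rho\|\rho(a)\|$, where $\rho$ runs through all $*$-homomorphisms $A\to\BB(X)$.

\begin{lemma}\label{lem:involution}
Let $A$ be a $*$-algebra over $\Zp$ and $\pi\colon A\to\BB(X)$ an algebra homomorphism. Then there is a $*$-homomorphism $\rho\colon A\to\BB(X\times\{1,\dots,9\})$ with $\|\rho(a)\|=\max\{\|\pi(a)\|,\|\pi(a^*)\|\}$.
\end{lemma}

\begin{proof}
There is $q\in\Zp^4$ with $\sum q_i^2=-1$. For odd $p$ this follows from Hensel's lemma, and for $p=2$ we take $q=(\sqrt{-7},2,1,1)$. The column vectors $v=(1,q,0)$ and $w=(1,0,q)$ in $\Zp^9$ satisfy $v^tv=w^tw=0$ and $w^tv=1$. Hence $e=vw^t$ is an idempotent of norm $1$ with $ee^t=e^te=0$. It follows that
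\[
\rho(a)=\pi(a)\otimes e+\pi(a^*)^t\otimes e^t
\]
is multiplicative, and clearly $\rho(a^*)=\rho(a)^t$. Multiplying by $1\otimes e$ and by $1\otimes e^t$ recovers the two summands, which gives the norm.
\end{proof}

\begin{definition}
A torsionfree $\Zp$-algebra $A$ is \emph{$p$-representable} if there is an algebra homomorphism $\pi\colon A\to\BB(X)$ with $\|\pi(a)\|=\|a\|_p$ for all $a\in A$.
\end{definition}

\begin{lemma}\label{lem:reduction}
\leavevmode
\begin{enumerate}
\item A torsionfree algebra $A$ is $p$-representable if for each $a\in A\setminus pA$ there is a homomorphism $\pi_a\colon A\to\BB(X_a)$ with $\|\pi_a(a)\|=1$.
\item If $A$ is a $*$-algebra and $A_\tf$ is $p$-representable, then $A^u=\widehat{A_\tf}$.
\item Let $A$ be a Banach $*$-algebra with isometric involution and $\|A\|\subseteq|\Zp|$. If the algebra $A^\circ=\{x\in A[1/p]:\|x\|\leq1\}$ is $p$-representable, then $A$ is a $p$-adic operator algebra.
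\end{enumerate}
\end{lemma}

\begin{proof}
Every homomorphism to $\BB(X)$ factors through $A_\tf$ and is contractive for its $p$-adic seminorm. For (1), take the direct sum of the $\pi_a$, and write an element of nonzero seminorm as $p^na$ with $a\notin pA$. Statement (2) follows from Lemma~\ref{lem:involution}. In (3), the norm on $A^\circ\supseteq A$ takes values in $|\Zp|$, and every element of norm less than $1$ is divisible by $p$ in $A^\circ$. So it is the $p$-adic norm of $A^\circ$, and Lemma~\ref{lem:involution} gives an isometric $*$-representation of $A$.
\end{proof}

\section{Dual pairs and separable algebras}

In this section, we prove the separable case of Theorem~\ref{thm:GN}. The left regular representation consists of matrices whose columns tend to zero. The task is to choose a basis in which the rows do so as well. We work over a Cohen ring $C$, as this will be needed later.

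\begin{definition}
A \emph{dual pair} consists of adic $C$-modules $V$, $W$ and a bilinear map $\langle\cdot,\cdot\rangle\colon W\times V\to C$ whose reduction mod $p$ is nondegenerate in both variables. Bases $(v_i)_{i\in I}$ of $V$ and $(w_i)_{i\in I}$ of $W$ are \emph{dual} if $\langle w_i,v_j\rangle=\delta_{ij}$. A linear map $T\colon V\to V$ is \emph{adjointable} if there is a linear map $T'\colon W\to W$ with $\langle w,Tv\rangle=\langle T'w,v\rangle$ for all $v$ and $w$.
\end{definition}

\begin{lemma}\label{lem:matrices}
If a dual pair has dual bases indexed by $I$, then $T\mapsto(\langle w_i,Tv_j\rangle)_{i,j}$ is a homomorphism from the algebra of adjointable maps to $\BB(I,C)$. The matrix of $T$ is divisible by $p^n$ if and only if $TV\subseteq p^nV$.
\end{lemma}

\begin{proof}
The $j$th column lists the coordinates of $Tv_j$, and the $i$th row lists those of $T'w_i$. Both tend to zero. The remaining assertions follow by expanding in the basis $(v_j)$.
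\end{proof}

\begin{lemma}\label{lem:mackey}
A dual pair in which $V$ and $W$ are of countable type has dual bases.
\end{lemma}

\begin{proof}
Suppose we have finitely many vectors $v_i,w_i$, $i<n$, with $\langle w_i,v_j\rangle=\delta_{ij}$, and let $x\in V$. Put $v=x-\sum_i\langle w_i,x\rangle v_i$. If $v\in pV$, then $x$ already lies in the span of the $v_i$ mod $p$. Otherwise there is $y\in W$ with $\langle y,v\rangle=1$. Setting $v_n=v$ and $w_n=y-\sum_i\langle y,v_i\rangle w_i$ gives a larger biorthogonal system whose span contains $x$. The same step works with $V$ and $W$ exchanged. Apply the two steps alternately to sequences that span $V$ and $W$ mod $p$. The reductions of the resulting vectors span, and they are independent by biorthogonality.
\end{proof}

\begin{proposition}\label{prop:countable}
Let $R$ be a torsionfree $C$-algebra of countable type. Then there are a countable set $I$ and a homomorphism $\pi\colon R\to\BB(I,C)$ with $\|\pi(a)\|=\|a\|_p$.
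\end{proposition}

\begin{proof}
After adjoining a unit if there is none, and completing, we may assume that $R$ is unital and adic. Let $(b_j)$ be a basis of $V=R$, with coordinate functionals $\varepsilon_j$. The module $V^*=\operatorname{Hom}_C(V,C)$ is adic, and it is a right $R$-module by $(w\cdot a)(v)=w(av)$. Let $W_0$ be the $C$-span of the countably many functionals $\varepsilon_i\cdot b_j$, put
\[
W_1=\{w\in V^*:p^nw\in W_0\text{ for some }n\},
\]
and let $W$ be the closure of $W_1$. Elements of $W_1$ that are independent mod $p$ are independent in $W_0[1/p]$. Thus $W$ is a saturated adic submodule of countable type.

By continuity, $W$ contains $\varepsilon_i\cdot a$ for every $a\in R$, and in particular $\varepsilon_i$. Therefore $W_0\cdot a\subseteq W$. As $W$ is saturated and closed, we get $W\cdot a\subseteq W$. The $\varepsilon_i$ separate the points of $V/pV$. If $w\in W$ satisfies $w(V)\subseteq pC$, then $w\in W\cap pV^*=pW$. So $V$ and $W$ form a dual pair on which $R$ acts by adjointable maps. Since $aV\subseteq p^nV$ if and only if $a\in p^nR$, Lemmas~\ref{lem:mackey} and~\ref{lem:matrices} finish the proof.
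\end{proof}

\begin{theorem}\label{thm:separable}
A separable Banach $*$-algebra $A$ over $\Zp$ with isometric involution and $\|A\|\subseteq|\Zp|$ is isometrically $*$-isomorphic to a closed $*$-subalgebra of $\BB(\N)$.
\end{theorem}

\begin{proof}
The algebra $A^\circ$ is separable and $pA^\circ$ is open in it, so $A^\circ/pA^\circ$ is countable. Apply Proposition~\ref{prop:countable} with $C=\Zp$ and then Lemma~\ref{lem:reduction}(3). The index set obtained is countable, so it embeds into $\N$.
\end{proof}

\begin{example}
The Weyl algebra $\Zp\langle x,\partial\rangle/(\partial x-x\partial-1)$, with $x^*=x$ and $\partial^*=-\partial$, has no nonzero representation of finite rank, as one sees by taking traces. Its $p$-adic completion is nevertheless a $p$-adic operator algebra. So is every torsionfree quotient of a Tate algebra with the $p$-adic norm and the trivial involution, whether or not it is reduced.
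\end{example}

\section{Enveloping algebras}\label{sec:envelope}

In this section, we prove Theorem~\ref{thm:envelope}. The main step is to represent Cohen rings with arbitrarily large residue fields. We use two classical results.

\begin{itemize}
\item Every field of characteristic $p$ is the residue field of a Cohen ring. If $C$ is a Cohen ring and $(A,\mm)$ is a complete Noetherian local ring, then every field homomorphism $C/pC\to A/\mm$ lifts to a local homomorphism $C\to A$ \cite[Theorems 29.1 and 29.2]{Matsumura}.
\item If $k$ is algebraically closed and $\Gamma$ is a divisible ordered abelian group, then the field $k((\Gamma))$ of series with well-ordered support is algebraically closed \cite{MacLane}.
\end{itemize}

\subsection{Cohen rings}

\begin{theorem}\label{thm:cohen}
Every Cohen ring is $p$-representable.
\end{theorem}

\begin{proof}
We embed the given ring into a ring of series that is an orthogonal sum of dual pairs of countable type.

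\emph{Step 1: rings of series.} Let $\OO$ be the Cohen ring with residue field $\overline{\Fp}$. For a linearly ordered set $I$, order the group $\Gamma_I=\mathbb Q^{(I)}$ lexicographically, and put
\[
H_I=\varprojlim_n\,(\OO/p^n\OO)((\Gamma_I)).
\]
Its elements are the series $\sum_\gamma c_\gamma t^\gamma$ with $c_\gamma\in\OO$ such that $\{\gamma:c_\gamma\notin p^n\OO\}$ is well-ordered for each $n$. Divisibility by $p$ is tested on coefficients. So $H_I$ is adic, and $H_I/pH_I=\overline{\Fp}((\Gamma_I))$ is an algebraically closed field. Write $t_i$ for the monomial of the $i$th basis vector of $\Gamma_I$.

For $S\subseteq I$ we have $H_S\subseteq H_I$. Let $E_S\colon H_I\to H_S$ delete the terms with $\gamma\notin\Gamma_S$. If $S$ has $n$ elements, the order isomorphism from $[n]=\{1,\dots,n\}$ to $S$ induces an isomorphism $\iota_S\colon H_{[n]}\to H_S$.

\emph{Step 2: countable subrings.} There are countable unital subrings $D_n\subseteq H_{[n]}$, $n\geq0$, such that:
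\begin{enumerate}
\item[(a)] $D_n$ is saturated and contains $t_1,\dots,t_n$;
\item[(b)] the image of $D_n$ in $H_{[n]}/pH_{[n]}$ is an algebraically closed field;
\item[(c)] if $T\subseteq[n]$ has $m$ elements, then $\iota_T(D_m)\subseteq D_n$ and $\iota_T^{-1}E_T(D_n)\subseteq D_m$.
\end{enumerate}
Indeed, start with the rings $\mathbb Z[t_1,\dots,t_n]$. Enlarge all of them simultaneously by adjoining the quotients by $p$ that exist in $H_{[n]}$, lifts of the elements of the algebraic closure of the image mod $p$, and the elements required by (c). This adds countably many elements to each ring. Repeat countably often and take unions.

For finite $S\subseteq I$, put $D_S=\iota_S(D_{|S|})$. By (c), $T\subseteq S$ implies $D_T\subseteq D_S$ and $E_T(D_S)\subseteq D_T$. Let $D$ be the directed union of the $D_S$, and let $L$ be its closure in $H_I$. By (a) and (b), $L$ is adic and $L/pL=D/pD$ is an algebraically closed field. So $L$ is a Cohen ring. Its residue field contains the algebraically independent elements $t_i$, $i\in I$.

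\emph{Step 3: an orthogonal decomposition.} For finite $S\subseteq I$, let $P_S\colon H_I\to H_I$ retain exactly the terms whose exponent has support $S$. These are mutually orthogonal idempotents, and inclusion--exclusion gives
\[
P_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}E_T .
\]
Hence $P_S(D_{S'})\subseteq D_S$ if $S\subseteq S'$, while $P_S(D_{S'})=0$ otherwise. So $P_S(D)\subseteq D_S$, and $L_S=P_S(L)$ is a direct summand of $L$ with countable reduction mod $p$. Each $x\in D_{S'}$ is the finite sum $\sum_{S\subseteq S'}P_Sx$. Therefore
\[
L/pL=\bigoplus_SL_S/pL_S .
\]
Choose a $\Zp$-linear map $\lambda\colon\OO\to\Zp$ with $\lambda(1)=1$. For $x,y\in L$, let $\langle x,y\rangle$ be $\lambda$ applied to the constant coefficient of $xy$. This form is nondegenerate mod $p$, because $L/pL$ is a field and $\langle1,1\rangle=1$. The $L_S$ are mutually orthogonal, because $\gamma$ and $-\gamma$ have the same support. Thus each $(L_S,L_S)$ is a dual pair of countable type over $\Zp$, and has dual bases by Lemma~\ref{lem:mackey}. Together these are dual bases for $(L,L)$. Multiplication by an element of $L$ is its own adjoint, so $L$ is $p$-representable by Lemma~\ref{lem:matrices}.

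\emph{Step 4.} Given a Cohen ring $C$, take $I$ so large that $C/pC$ embeds into $L/pL$. The embedding lifts to a local homomorphism $C\to L$. This map preserves units and $p$, so it is isometric.
\end{proof}

\begin{corollary}\label{cor:relative}
A torsionfree algebra of countable type over a Cohen ring $C$ is $p$-representable.
\end{corollary}

\begin{proof}
Applying an isometric homomorphism $C\to\BB(Y)$ to each entry gives an isometric homomorphism $\BB(I,C)\to\BB(I\times Y)$. Compose it with the one from Proposition~\ref{prop:countable}.
\end{proof}

\subsection{Filtered algebras}

A separable algebra need not be separable in its $p$-adic norm; consider the subalgebra $\prod_np^n\Zp$ of $c_0(\N,\Zp)$. The next lemma handles such algebras and Noetherian rings together.

\begin{lemma}\label{lem:filtration}
Let $A$ be a torsionfree algebra over a Cohen ring $C$, with $C$-linear ideals $A=J_0\supseteq J_1\supseteq\cdots$. Suppose that for all $r$ and $s$,
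\[
J_rJ_s\subseteq J_{r+s},\qquad J_{r+1}\cap pA\subseteq pJ_r,
\]
and $J_r/J_{r+1}$ is countably generated over $C$. Then there is a homomorphism $\pi\colon A\to\BB(X)$ with $\|\pi(a)\|=1$ for all $a\notin pA+J_1$.
\end{lemma}

\begin{proof}
Consider the subalgebra $R=\sum_rp^{-r}J_r$ of $A[1/p]$. Since $p^{-r}J_{r+1}\subseteq pR$, it is of countable type. By Corollary~\ref{cor:relative}, it suffices to show that $A\cap pR\subseteq pA+J_1$. Write $a\in A\cap pR$ as
\[
a=px_0+x_1+p^{-1}x_2+\dots+p^{1-r}x_r,\qquad x_i\in J_i,
\]
with $r$ minimal. If $r\geq2$, multiplying by $p^{r-1}$ shows that $x_r\in J_r\cap pA\subseteq pJ_{r-1}$. The last term can then be absorbed into the previous one, contradicting minimality. So $r\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
Each hypothesis passes to $A_\tf$, so we may assume that $A$ is torsionfree. By Lemma~\ref{lem:reduction}(2), we must show that $A$ is $p$-representable. In case (1), this is Proposition~\ref{prop:countable}. In the other cases we fix $a\notin pA$ and use Lemma~\ref{lem:reduction}(1).

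(2) Multiplication by $p$ rescales the norm, so $pA$ is complete and hence closed. Choose $N\geq1$ such that the distance from $a$ to $pA$ exceeds $p^{-N}$, and put $J_r=\{x:\|x\|\leq p^{-Nr}\}$. These ideals are open, so $J_r/J_{r+1}$ is countable. If $py\in J_{r+1}$, then $\|y\|\leq p^{1-N(r+1)}\leq p^{-Nr}$. Now Lemma~\ref{lem:filtration} applies with $C=\Zp$.

(3) Choose a maximal ideal $\mm$ containing the annihilator of the class of $a$ in $A/pA$. Then $p\in\mm$ and $a\notin pA_\mm$. Completion is faithfully flat, so we may replace $A$ by the $\mm$-adic completion of $A_\mm$. Then $A$ is an algebra over a Cohen ring $C$ with the same residue field. By the Artin--Rees lemma, there is $c$ with $\mm^n\cap pA\subseteq p\mm^{n-c}$ for all $n\geq c$. By Krull's intersection theorem, there is $N\geq\max\{c,1\}$ with $a\notin pA+\mm^N$. The ideals $J_r=\mm^{Nr}$ have quotients of finite length, and Lemma~\ref{lem:filtration} applies.

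(4) After adjoining a unit, $A/pA$ is still reduced. So some prime $\mathfrak p$ that is minimal over $pA$ does not contain $a$. The ring $A_{\mathfrak p}/pA_{\mathfrak p}$ is reduced and has only one prime, so it is a field. As $A_{\mathfrak p}$ is torsionfree, its $p$-adic completion is a Cohen ring, in which $a$ is a unit. Apply Theorem~\ref{thm:cohen}.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:GN}.

\begin{corollary}\label{cor:commutative}
Let $A$ be a commutative Banach $*$-algebra with isometric involution, $\|A\|\subseteq|\Zp|$ and $\|a^2\|=\|a\|^2$ for all $a$. Then $A$ is a $p$-adic operator algebra. In particular, so is every commutative Banach $*$-algebra with $\|A\|\subseteq|\Zp|$ that satisfies the $C^*$-identity.
\end{corollary}

\begin{proof}
The ring $A^\circ/pA^\circ$ has no nonzero element of square zero. So $A^\circ$ is $p$-representable by case (4) above, and Lemma~\ref{lem:reduction}(3) applies. The $C^*$-identity forces the involution to be isometric, and in the commutative case it gives $\|a^2\|^2=\|(a^*a)^*(a^*a)\|=\|a\|^4$.
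\end{proof}

\begin{example}
The Witt vectors of any perfect $\Fp$-algebra form a $p$-adic operator algebra for the trivial involution. So does the $p$-adic completion of $\Zp[[T]][1/T]$. The latter is not separable and has no nonzero representation of finite rank, because its reduction mod $p$ is an uncountable field.
\end{example}

\section{Tensor products}\label{sec:tensor}

Recall that $A\omax B=(A\otimes B)^u$, where $\otimes$ is the algebraic tensor product over $\Zp$. Given isometric representations $A\subseteq\BB(X)$ and $B\subseteq\BB(Y)$, the spatial tensor product $A\omin B$ is the closure of the image of $A\otimes B$ in $\BB(X\times Y)$. The projective tensor product $A\otimes_\pi B$ is the completion for
\[
\|u\|_\pi=\inf\Big\{\max_i\|a_i\|\|b_i\|:u=\sum_ia_i\otimes b_i\Big\}.
\]
The first part of the following proof adapts the argument given for bornological algebras in \cite[Proposition 7.7]{BGM1}, where it is attributed to Clau{\ss}nitzer.

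\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
The ultrametric inequality gives $\|u\|_{\min}\leq\|u\|_\pi$. Conversely, $u$ lies in $M\otimes B$ for a finitely generated submodule $M\subseteq A$. Apply the theorem on elementary divisors to the lattices $M\subseteq\{x\in M[1/p]:\|x\|\leq1\}$. It yields a basis $a_1,\dots,a_r$ of $M$ with $\|\sum\lambda_ia_i\|=\max|\lambda_i|\|a_i\|$. Writing $u=\sum a_i\otimes b_i$, we find
\[
\|u\|_{\min}=\max_{y,y'\in Y}\Big\|\sum_i(b_i)_{y,y'}a_i\Big\|=\max_i\|a_i\|\|b_i\|\geq\|u\|_\pi .
\]

Now let $A$ and $B$ be separable. They are $p$-adically complete, so by Theorem~\ref{thm:envelope}(2), $A^u$ and $B^u$ are just $A$ and $B$ with their $p$-adic norms. The projective norm formed from these is the $p$-adic norm of $A\otimes B$. By the first part, it is induced by a $*$-representation. It is therefore the universal norm, and $A\omax B\cong A^u\otimes_\pi B^u$.

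If $A$ and $B$ carry the $p$-adic norm, all three tensor products thus agree. In general, $\|a\otimes b\|_{\max}=\|a\|_p\|b\|_p$ and $\|a\otimes b\|_{\min}=\|a\|\|b\|$. Since $\|\cdot\|\leq\|\cdot\|_p$ on both algebras, these agree for all $a$ and $b$ only if both norms are the $p$-adic ones.
\end{proof}

\section{Algebras without representations}\label{sec:counter}

In this section, we prove Theorem~\ref{thm:counter}. All the examples come from one observation about the standard bilinear form.

\begin{lemma}\label{lem:counting}
Let $(\eta_n)_{n\in\N}$ be a sequence in $c_0(X,\Zp)$ and let $k\geq1$. Then the map
\[
c_0(X,\Zp)\to(\mathbb Z/p^k)^\N,\qquad\zeta\mapsto\Big(\sum_{z\in X}\eta_n(z)\zeta(z)\bmod p^k\Big)_{n\in\N},
\]
has countable image.
\end{lemma}

\begin{proof}
The union $Z$ of the supports of the $\eta_n$ is countable. The image of $\zeta$ depends only on $\zeta|_Z\bmod p^k$, which is a finitely supported function $Z\to\mathbb Z/p^k$.
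\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $\Phi\subseteq\{0,1\}^\N$ be uncountable, $\epsilon\in\{0,1\}$ and $k\geq1$. Suppose that elements $e$, $u_n$ and $w_f$ of a $\Zp$-algebra $A$ satisfy
\[
u_nw_f-\epsilon\,w_fu_n\equiv f(n)\,e\pmod{p^kA}\qquad\text{for all }n\in\N,\ f\in\Phi .
\]
Then $\|\pi(e)\|\leq p^{-k}$ for every homomorphism $\pi\colon A\to\BB(X)$. In particular, if the two sides are equal, then $\pi(e)=0$.
\end{proposition}

\begin{proof}
Fix $x,y\in X$. Apply Lemma~\ref{lem:counting} to the $x$th rows of the matrices $\pi(u_n)$. As $f$ varies, the sequence $(\pi(u_nw_f)_{x,y}\bmod p^k)_n$ takes only countably many values. The $y$th columns of the $\pi(u_n)$ give the same conclusion for $(\pi(w_fu_n)_{x,y}\bmod p^k)_n$. So there are only countably many sequences $(f(n)\pi(e)_{x,y}\bmod p^k)_n$ with $f\in\Phi$. This forces $\pi(e)_{x,y}\in p^k\Zp$.
\end{proof}

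Let $\KK=\KK_{\leq1}(\Qp(\N))\subseteq\BB(\N)$ be the ideal of compact operators. It consists of the matrices whose entries tend to zero \cite[Section 3.1]{CT}. It is closed, saturated and proper. So $\QQ=\BB(\N)/\KK$ is a nonzero adic $*$-algebra, and its quotient norm is the $p$-adic norm.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
(1) Fix a bijection $\theta\colon\N\times\N\to\N$. For $n\in\N$ and $f\in\{0,1\}^\N$, define
\[
u_n\delta_{\theta(m,k)}=\begin{cases}\delta_k&m=n,\\0&m\neq n,\end{cases}
\qquad
w_f\delta_k=\sum_{m\leq k}f(m)\,\delta_{\theta(m,k)} .
\]
These matrices have finitely many nonzero entries in each row and column. We have $u_nw_f\delta_k=f(n)\delta_k$ for all $k\geq n$, so $u_nw_f=f(n)1$ in $\QQ$. By Proposition~\ref{prop:obstruction}, every homomorphism $\QQ\to\BB(X)$ kills $1$, and is therefore zero.

For the remaining examples, fix $\Phi\subseteq\{0,1\}^\N$ of cardinality $\aleph_1$.

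(2) Take the free $\Zp$-module on symbols $e$, $u_n$ and $w_f$, where $n\in\N$ and $f\in\Phi$. Put $u_nw_f=w_fu_n=f(n)e$, and let all other products of symbols vanish. All triple products are zero, so the product is associative. The $p$-adic completion is commutative and has density $\aleph_1$. The element $e$ has norm $1$, but every representation kills it.

(3) Let $A_0$ be the unital $\Zp$-algebra with generators $u_n$ and $w_f$ and relations
\[
[u_n,u_m]=[w_f,w_g]=0,\qquad[u_n,w_f]=f(n).
\]
The formulas $u_n^*=-u_n$ and $w_f^*=w_f$ define an involution. The algebra $A_0$ is the ring of differential polynomials over $\Zp[w_f:f\in\Phi]$ for the commuting derivations $w_f\mapsto f(n)$, $n\in\N$. So it is free as a module on the ordered monomials, and the graded ring associated with the degree filtration of $A_0/pA_0$ is a polynomial ring. Hence $A_0/pA_0$ is a domain of cardinality $\aleph_1$. It follows that $A=\widehat{A_0}$ has density $\aleph_1$ and a multiplicative norm. Every representation kills $1$ by Proposition~\ref{prop:obstruction} with $\epsilon=1$.
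\end{proof}

The introduction of \cite{BGM1} states its Theorem 1.2 for a representation whose norm is only \emph{equivalent} to the $p$-adic norm, whereas \cite[Proposition 6.9]{BGM1} assumes that the two coincide. For the algebras in Theorem~\ref{thm:envelope} the distinction is irrelevant. In general, equivalence is not enough.

\begin{example}
Let $A'$ be the free module on symbols $c$, $u_n$, $z_n$ and $w_f$, with $\Phi$ as above. Give it the trivial involution, put $u_nw_f=w_fu_n=pf(n)z_n$, and let all other products of symbols vanish. For finite $F\subseteq\N$, kill $u_n$ and $z_n$ for $n\notin F$, and identify $w_f$ with $w_g$ whenever $f|_F=g|_F$. This gives a quotient algebra that is free of finite rank. Any $a\notin pA'$ remains indivisible by $p$ in it once $F$ is large. So $A'$ is $p$-representable.

Let $A\subseteq A'$ be the submodule with basis $e=pc$, $u_n$, $z_n-c$ and $w_f$. Then $pA'\subseteq A$, and
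\[
u_nw_f=f(n)\big(e+p(z_n-c)\big)\equiv f(n)e\pmod{pA}.
\]
Thus $A$ is a subalgebra. The norm that it inherits from $A'$ comes from a $*$-representation and is within a factor $p$ of the $p$-adic norm of $A$. But Proposition~\ref{prop:obstruction} gives $\|e\|_u\leq p^{-1}$, while $\|e\|_p=1$ in $A$. So $\widehat A$ with its $p$-adic norm is not a $p$-adic operator algebra.
\end{example}

\begin{remark}
It is asked in \cite[Section 4]{BGM2} whether every quasi-Hilbert space has an orthogonal basis. The answer is no for every $p$. Equip $c_0(\N,\Zp)\oplus\ell^\infty(\N,\Zp)$ with the symmetric form
\[
\langle(\xi,f),(\eta,g)\rangle=\sum_n\big(\xi(n)g(n)+\eta(n)f(n)\big),
\]
which is nondegenerate mod $p$. An orthogonal basis $(v_i)$ would have $\langle v_i,v_i\rangle\in\Zp^\times$, and so would give dual bases. This contradicts Lemma~\ref{lem:counting}, since $\langle(\delta_n,0),(0,f)\rangle=f(n)$.
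\end{remark}

\section{Local conditions and large cardinals}\label{sec:local}

In this final section, we prove Theorem~\ref{thm:local}. Filters are assumed to be proper. A filter is \emph{$\kappa$-complete} if it is closed under intersections of fewer than $\kappa$ members, and \emph{countably complete} if it is $\aleph_1$-complete. An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every $\kappa$-complete filter on any set extends to a countably complete ultrafilter \cite{BM}. Strongly compact cardinals have this property, and it passes to larger cardinals. No cardinal below the first measurable cardinal has it.

\begin{proof}[Proof of Theorem~\ref{thm:local}, (2)$\Rightarrow$(1)]
Let $I$ be the set of subsets of $A$ of cardinality less than $\kappa$. For $s\in I$, choose an isometric $*$-representation $\pi_s$, with values in some $\BB(X_s)$, of the closed $*$-subalgebra generated by $s$. We take $X_s$ nonempty. As $\kappa$ is regular, the sets $\{s:s\supseteq s_0\}$ with $s_0\in I$ generate a $\kappa$-complete filter. Extend it to a countably complete ultrafilter $\UU$. Let $X=\prod_sX_s/\UU$ be the ultraproduct. For $a\in A$ and $x,y\in X$, put
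\[
\pi(a)_{x,y}=\lim_{s\to\UU}\pi_s(a)_{x_s,y_s}\in\Zp .
\]
This is defined because $a\in s$ for almost all $s$ and $\Zp$ is compact. It is linear in $a$, and $\pi(a^*)=\pi(a)^t$.

Fix $b\in A$, $y\in X$ and $k\geq1$. The sets $F_s=\{z\in X_s:\pi_s(b)_{z,y_s}\notin p^k\Zp\}$ are finite. By countable completeness, almost all of them have the same cardinality $m$. Enumerating them gives distinct points $z^1,\dots,z^m\in X$, and $\pi(b)_{z,y}\in p^k\Zp$ for every other $z\in X$. So the columns of $\pi(b)$ tend to zero. The same holds for the rows, which are the columns of $\pi(b^*)$. Passing to the limit in a sum of $m$ terms, we also get
\[
\pi(ab)_{x,y}\equiv\sum_{j=1}^m\pi(a)_{x,z^j}\pi(b)_{z^j,y}\equiv(\pi(a)\pi(b))_{x,y}\pmod{p^k}.
\]
Since $k$ is arbitrary, $\pi\colon A\to\BB(X)$ is a $*$-homomorphism. It is contractive, and choosing $x_s,y_s$ with $|\pi_s(a)_{x_s,y_s}|=\|a\|$ shows that it is isometric.
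\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}, (1)$\Rightarrow$(2)]
Let $\FF$ be a $\kappa$-complete filter on a set $I$. Let $P=\prod_{i\in I}\KK$, and let $N\subseteq P$ consist of the families that vanish on a member of $\FF$. This is a saturated $*$-ideal, and it is closed because $\FF$ is countably complete. So $A=P/N$ is an adic $*$-algebra. The class of $(a_i)$ has norm at most $p^{-n}$ if and only if $\{i:\|a_i\|\leq p^{-n}\}\in\FF$.

\emph{Step 1: $A$ is a $p$-adic operator algebra.} Fewer than $\kappa$ elements of $A$ generate a $*$-subring $D$ with $|D|<\kappa$, which is dense in the closed $*$-subalgebra that they generate. Choose lifts $\tilde d\in P$ of the elements $d\in D$. By $\kappa$-completeness, there is $S\in\FF$ such that $d\mapsto\tilde d_i$ is a contractive $*$-ring homomorphism for every $i\in S$. By the description of the norm, $d\mapsto(\tilde d_i)_{i\in S}$ is then isometric. It extends to an isometric $*$-homomorphism from the closure of $D$ into $\prod_S\KK\subseteq\BB(S\times\N)$. By (1), $A$ has an isometric representation. Let $\pi\colon P\to\BB(X)$ be its composite with the quotient map.

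\emph{Step 2: an ideal of null sets.} Let $e_{mn}\in\KK$ be the matrix units. For $S\subseteq I$, let $1_Se_{mn}\in P$ be the family equal to $e_{mn}$ on $S$ and to zero elsewhere. Since $\|\pi(1_Ie_{00})\|=1$, some column of this matrix, say the $y$th, is nonzero mod $p$. Let $\mu(S)\in\Fp^{(X)}$ be the $y$th column of $\pi(1_Se_{00})$ mod $p$. Then $\mu$ is finitely additive, and $\mu(T)=\pi(1_Te_{00})\mu(S)$ for $T\subseteq S$. So $\NN=\{S:\mu(S)=0\}$ is an ideal of subsets of $I$. It does not contain $I$, and it contains the complements of the members of $\FF$.

\emph{Step 3: if $S_0,S_1,\dots$ are disjoint, then $T_n=\bigcup_{k\geq n}S_k$ lies in $\NN$ for some $n$.} Otherwise, choose $x_n\in X$ with $\mu(T_n)(x_n)\neq0$ for each $n$. Put $u_n=1_Ie_{0n}$. For $f\in\{0,1\}^\N$, let $w_f\in P$ be equal to $\sum_{m\leq k}f(m)e_{m0}$ on $S_k$, and to zero outside $T_0$. Then $u_nw_f=f(n)1_{T_n}e_{00}$, so
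\[
\big(\pi(u_n)\pi(w_f)\big)_{x_n,y}\bmod p=f(n)\,\mu(T_n)(x_n).
\]
These sequences are distinct for distinct $f$. This contradicts Lemma~\ref{lem:counting}, applied with $\eta_n$ the $x_n$th row of $\pi(u_n)$.

\emph{Step 4.} By Step 3, $\NN$ is closed under countable unions, and there is no infinite disjoint family of sets outside $\NN$. So some $S\notin\NN$ cannot be split into two sets outside $\NN$; otherwise repeated splitting would produce such a family. Then $\{T\subseteq I:S\setminus T\in\NN\}$ is a countably complete ultrafilter containing $\FF$.
\end{proof}

\begin{remark}
Suppose that $p$-adic operator algebras were characterised by a set of axioms, each of which, like the $C^*$-identity, asserts something about all families of elements of a fixed size and the closed $*$-subalgebras they generate. Then condition (1) of Theorem~\ref{thm:local} would hold for all large regular $\kappa$. Hence no such characterisation exists if there is no measurable cardinal. For separable algebras, by contrast, the two axioms of Theorem~\ref{thm:GN} suffice.
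\end{remark}

\end{document}
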